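\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\widehat{\mathbb E}}
\newcommand{\bE}{\breve{\mathbb E}}
\newcommand{\bcE}{\breve{\mathcal E}}
\newcommand{\V}{\widehat{\mathbb V}}
\newcommand{\VP}{\mathbb V^{\mathscr P}}
\newcommand{\M}{\mathscr M}
\newcommand{\Q}{\mathscr Q}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathsf P}
\newcommand{\ex}{\mathsf E}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\LARGE\bf Exact bounds in the strong law of large numbers under sub-linear expectations without moment conditions}
\end{center}
\begin{center}
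Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the quasi-sure upper and lower bounds of $S_n/n$ for independent and identically distributed random variables under a sub-linear expectation, with no moment condition. The upper bound is the limit of the truncated upper means if a certain condition on the distribution of $X_1$ holds, and is $+\infty$ otherwise. On a regular space the bounds are attained with upper capacity one. For a linear expectation our condition is Erickson's integral test. Imposed on both tails, it is Zhang's condition that the Choquet expectation be finite. We also give the exact criterion for every norming sequence with $a_n/n$ increasing to infinity. For the norming $n^{1/p}$, $1<p<2$, we give necessary conditions and sufficient conditions that differ by at most a power of an iterated logarithm, and we show that the quantities involved cannot close this gap.

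\medskip
\noindent{\bf Keywords:} sub-linear expectation, capacity, one-sided strong law, undefined mean, integral test

\noindent{\bf AMS 2020 subject classifications:} 60F15, 60G50
\end{abstract}

\section{Introduction and notations}

For independent and identically distributed (i.i.d.) random variables on a probability space, with partial sums $S_n$, the upper and lower limits of $S_n/n$ are known in every case. If $\ex|X_1|<\infty$, they equal $\ex X_1$ by Kolmogorov's theorem. If $\ex|X_1|=\infty$, then by Kesten (1970) and Erickson (1973), $S_n/n\to-\infty$ a.s.\ when
\begin{equation}\label{erickson}
\int_{(1,\infty)}\frac{y}{1+\ex[X_1^-\wedge y]}\,\pr(X_1\in dy)<\infty,
\end{equation}
and $\limsup S_n/n=+\infty$ a.s.\ otherwise. Chow and Zhang (1986) extended this test to the norming sequences of Feller (1946).

Under Peng's (2019) sub-linear expectations, the theory has concentrated on the integrable case. Chen (2016) proved a strong law under a moment of order $1+\alpha$, and Zhang (2016) weakened that assumption. The closest result to ours is Theorem 3.1 of Zhang (2021). It says that if the Choquet expectation is finite,
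\begin{equation}\label{choquet}
C_{\V}(|X_1|)<\infty,
\end{equation}
then quasi-surely
\begin{equation}\label{zhang}
\bcE[X_1]\le\liminf_{n\to\infty}\frac{S_n}n\le\limsup_{n\to\infty}\frac{S_n}n\le\bE[X_1],
\end{equation}
where $\bcE$ and $\bE$ are the limits of the truncated lower and upper means. On a regular space these bounds are attained with upper capacity one, and the failure of \eqref{choquet} forces $\limsup|S_n|/n=\infty$ with upper capacity one.

Song (2022) and Zhang (2023) described which limits inside the mean interval occur, the latter under uniform integrability alone. Gu and Zhang (2024) treated $m$-dependent sequences. Kozlov (2026) gave a sufficient condition for nonnegative variables, and Zhang (2026) considered other capacities without continuity. Li and Zong (2021) characterized the weak law. To our knowledge, it has not been determined which side of \eqref{zhang} survives when \eqref{choquet} fails.

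This paper answers that question. Let $\M$ be the set of laws dominated by the sub-linear distribution of $X_1$. We prove that, on a regular space, $\limsup S_n/n<\infty$ quasi-surely if and only if one finite measure $\lambda$ on $[1,\infty)$ satisfies
\begin{equation}\tag{E$_+$}\label{Eplus}
\mu\big((x,\infty)\big)\le\int_{[x,\infty)}\frac{1+\int (u^-\wedge y)\,\mu(du)}{y}\,\lambda(dy)
\qquad\text{for all }x\ge1,\ \mu\in\M .
\end{equation}
In that case $\bE[X_1]$ exists and is the exact bound. Condition \eqref{Eplus} contains both \eqref{erickson} and \eqref{choquet}. It is not equivalent to applying \eqref{erickson} to each law separately. Also, unlike in the classical case, the bound can be finite although $X_1^+$ has infinite upper mean. The same method gives a Feller type law and improves the Marcinkiewicz type bound in Theorem 3.2 of Zhang (2021).

There are two main tools. A separation argument turns the non-existence of $\lambda$ into an independent sequence that violates the strong law. In the other direction, we bound the time spent at each scale, in the spirit of Pruitt's (1981) exit time estimates, and combine this with a maximal inequality.

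We now fix the notation. Let $\mathscr H$ be a linear space of measurable functions on $(\Omega,\mathcal F)$, closed under composition with locally Lipschitz functions of polynomial growth as in Peng (2019). Let $\E:\mathscr H\to[-\infty,\infty]$ be monotone, constant preserving, sub-additive and positively homogeneous. Write $C_{b,Lip}$ for the bounded Lipschitz functions. Throughout, $\{X_n\}\subset\mathscr H$ is i.i.d. This means that $\E[\varphi(X_n)]=\E[\varphi(X_1)]$ for $\varphi\in C_{b,Lip}(\R)$, and
$$\E[\varphi(X_1,\dots,X_{n+1})]=\E\Big[\E[\varphi(\mathbf x,X_{n+1})]\big|_{\mathbf x=(X_1,\dots,X_n)}\Big],\qquad\varphi\in C_{b,Lip}(\R^{n+1}).$$
Put $S_n=X_1+\dots+X_n$ and $\mathbf X=(X_1,X_2,\dots)$. The upper capacity and its countably sub-additive version are
$$\V(B)=\inf\{\E[Y]:I_B\le Y\in\mathscr H\},\qquad
\V^*(B)=\inf\Big\{\sum_n\V(B_n):B\subset\bigcup_nB_n\Big\}.$$
Thus $\E[f]\le\V(B)\le\E[g]$ whenever $f\le I_B\le g$ with $f,g\in\mathscr H$. \emph{Quasi-surely} (q.s.) means outside a set $B$ with $\V^*(B)=0$. For $Y\ge0$ let $C_{\V}(Y)=\int_0^\infty\V(Y>x)dx$. Put $x^{(c)}=(-c)\vee x\wedge c$, and let $\bE[Y]=\lim_{c\to\infty}\E[Y^{(c)}]$ and $\bcE[Y]=-\bE[-Y]$ when the limits exist.

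The regularity used for the converse statements is the following.
\begin{description}
\item[(CC)] There is a family $\mathscr P$ of probability measures on $\sigma(\mathscr H)$ such that $\E[Y]=\sup_{P\in\mathscr P}P[Y]$ for bounded $Y\in\mathscr H$. Moreover, for any bounded $Y_1,Y_2,\ldots\in\mathscr H$, every sequence in $\mathscr P$ has a subsequence along which the finite-dimensional laws of $(Y_i)$ converge weakly to those under some $P\in\mathscr P$.
\end{description}
This is condition (a) in Lemma 2.3 of Zhang (2021), where it is shown to follow from each of the conditions (b)--(d) there. Under (CC) put $\VP=\sup_{P\in\mathscr P}P$. Then $\VP\le\V^*\le\V$, and $\mathbb V$ will denote any capacity between $\VP$ and $\V$.

We always assume that $X_1$ is \emph{tight}, that is, $\V(|X_1|>c)\to0$ as $c\to\infty$. This is automatic under \eqref{choquet}, and also under (CC) by Proposition \ref{link}(c). Let $\xi$ be the identity map on $\R$, and let $\mu[\cdot]$ denote integration. We define $\M$ as the set of Borel probability measures $\mu$ on $\R$ with $\mu[\varphi]\le\E[\varphi(X_1)]$ for all $\varphi\in C_{b,Lip}(\R)$. For $y>0$ put
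$$m_\mu(y)=\mu[\xi^-\wedge y],\qquad d_\mu(y)=\big(\mu[\xi^{(y)}]\big)^-,\qquad\gamma(y)=\big(\E[X_1^{(y)}]\big)^+ .$$

\section{Basic tools}

Let $\Q$ be the set of probability measures on $\R^{\mathbb N}$ under which the conditional law $\mu_n$ of the $n$th coordinate, given the earlier ones, lies in $\M$. Under $Q\in\Q$ we also write $X_n$ and $S_n$ for the coordinates and their sums. Parts (a) and (b) below are known; see Proposition 2.1 of Zhang (2021) and Li and Zong (2021). Part (c) is close to the argument in Lemma 2.3 of Zhang (2021). We include short proofs.

\begin{proposition}\label{link}
\begin{description}
\item[\rm(a)] $\M$ is convex and weakly compact, and $\E[\varphi(X_1)]=\max_{\mu\in\M}\mu[\varphi]$ for $\varphi\in C_{b,Lip}(\R)$. In particular, $\V(X_1>x)=\sup_\mu\mu(\xi>x)$ for all but countably many $x$.
\item[\rm(b)] $\E[\varphi(X_1,\dots,X_N)]=\sup_{Q\in\Q}Q[\varphi]$ for $\varphi\in C_{b,Lip}(\R^N)$.
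\item[\rm(c)] (CC) implies that $X_1$ is tight, and that $\VP(\mathbf X\in B)\ge Q(B)$ for all $Q\in\Q$ and all Borel sets $B\subset\R^{\mathbb N}$.
\end{description}
\end{proposition}

\noindent{\bf Proof.} (a) By the Hahn--Banach theorem, $\varphi\mapsto\E[\varphi(X_1)]$ is the maximum of the linear functionals that it dominates. By tightness and Dini's theorem, each of them is continuous along sequences decreasing to $0$. It is therefore a probability measure, by the Daniell--Stone theorem. The set $\M$ is convex, closed and tight. The last claim follows by placing a Lipschitz function between the indicators of two nearby half-lines.

(b) Put $\varphi_N=\varphi$ and $\varphi_{n-1}(\mathbf x)=\max_\mu\mu[\varphi_n(\mathbf x,\cdot)]$. These functions are bounded and Lipschitz, and independence gives $\E[\varphi(X_1,\dots,X_N)]=\varphi_0$. Backward induction gives $Q[\varphi]\le\varphi_0$. Conversely, cut $\R^{n-1}$ into small cubes, and on each cube let $\mu_n$ be a maximizer for one of its points. This gives $Q\in\Q$ with $Q[\varphi]$ as close to $\varphi_0$ as we wish.

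(c) Let $\varphi_j\downarrow\varphi$, where each $\varphi_j$ is a $[0,1]$-valued Lipschitz function of finitely many coordinates. Choose $P_j\in\mathscr P$ with $P_j[\varphi_j(\mathbf X)]\ge\E[\varphi_j(\mathbf X)]-1/j$, and apply (CC) to $Y_i=\varphi_i(\mathbf X)$. The limit $P$ satisfies $P[Y_i]\ge\lim_j\E[Y_j]$ for every $i$. Hence $P[\varphi(\mathbf X)]\ge\lim_j\E[Y_j]$.

The choice $\varphi_j=(|x_1|-j)^+\wedge1$ gives tightness. For a compact $K\subset B$, choose
$$\varphi_j(\mathbf x)=\Big(1-j\min_{\mathbf y\in K}\max_{i\le j}|x_i-y_i|\Big)^+\downarrow I_K(\mathbf x).$$
Then (b) gives $\VP(\mathbf X\in B)\ge Q(K)$. We conclude by the inner regularity of $Q$. $\Box$

\medskip
The next two lemmas play the roles of the two halves of the Borel--Cantelli lemma.

\begin{lemma}\label{BC1}
Let $g_n$ be a Lipschitz function of the first $n$ coordinates. Suppose that $\sup_{Q\in\Q}Q(g_n>0\text{ for some }n\ge m)\to0$ as $m\to\infty$. Then
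$$\lim_{m\to\infty}\sup_N\V\Big(\max_{m\le n\le N}g_n(\mathbf X)\ge1\Big)=0\qquad\text{and}\qquad\V^*\big(g_n(\mathbf X)\ge1\ i.o.\big)=0.$$
\end{lemma}

\noindent{\bf Proof.} For the first claim, apply Proposition \ref{link}(b) to $0\vee\max_{m\le n\le N}g_n\wedge1$. Next choose $m_k\uparrow\infty$ so that $B_k=\{\max_{m_k\le n\le m_{k+1}}g_n(\mathbf X)\ge1\}$ has $\V(B_k)\le2^{-k}$. The event in the second claim lies in $\bigcup_{k\ge k_0}B_k$ for every $k_0$. $\Box$

\medskip
Call a real sequence $(c_n)$ \emph{reachable} for $X_1$ if there is $\kappa>0$ with the following property. For all $m\ge0$ and $L>0$, there are finitely many independent variables $Y_1,\dots,Y_N$ with laws in $\M$ such that
$$\pr\big(Y_1+\dots+Y_n\ge c_{m+n}+L\text{ for some }1\le n\le N\big)\ge\kappa .$$

\begin{lemma}\label{BC2}
Take countably many sequences $(c_n)$ reachable for $X_1$, and countably many sequences $(c'_n)$ reachable for $-X_1$. There is a product measure $Q\in\Q$ under which, almost surely, $S_n\ge c_n$ i.o.\ and $-S_n\ge c_n'$ i.o.\ for all of these sequences.
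\end{lemma}

\noindent{\bf Proof.} List the sequences so that each one appears infinitely often. At stage $k$, suppose that the first $m$ marginals have been chosen. Take $L$ with $Q(|S_m|>L)\le2^{-k}$, and append the block of laws given by the reachability of the $k$th sequence. The block events are independent. Both halves of the classical Borel--Cantelli lemma now give the result. $\Box$

\begin{lemma}\label{stop}
Let $U_j=Z_1+\dots+Z_j$ be real numbers with $U_0=0$ and $|U_j|\le y/2$ for $j<\sigma$. Put $\tilde U=\sum_{i\le\sigma}Z_i^{(y)}$. Then $|\tilde U|\le3y/2$ and $\tilde U^+\le U_\sigma^+$. If $|U_\sigma|>y/2$, then $|\tilde U|\ge y/2$.
\end{lemma}

\noindent{\bf Proof.} We have $|Z_i|\le y$ for $i<\sigma$. So $\tilde U=U_\sigma$ unless $|Z_\sigma|>y$. In that case $\tilde U=U_{\sigma-1}\pm y$, with the sign of $Z_\sigma$, and all three claims follow. $\Box$

\medskip
The last lemma is the one-step form of our maximal inequality. It involves no second moment of the negative part. For $0<z\le t$ put
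$$q_\mu(t)=\frac{\mu[(\xi^+\wedge t)^2]}{t^2},\qquad\Gamma(z,t)=\frac1z\int_0^z\sup_{u\le v\le t}\gamma(v)\,du .$$

\begin{lemma}\label{convex}
Let $f(s)=z^2e^{s/z}$ for $s\le0$ and $f(s)=z^2+zs+s^2/2$ for $s>0$. For all $\mu\in\M$ and $s\in\R$,
$$\mu\big[f\big(s+\xi^{(t)}-\Gamma(z,t)\big)\big]\le f(s)+t^2q_\mu(t).$$
\end{lemma}

\noindent{\bf Proof.} Write $\Gamma=\Gamma(z,t)$. We have $0\le f''\le\min(1,f'/z)$ and $f'(s-u)=\int_u^\infty f''(s-v)dv$. By Fubini's theorem,
\begin{align*}
\mu[f(s+\xi^{(t)})]-f(s)
&=\int_0^t\big(f'(s+u)-f'(s-u)\big)\mu(\xi>u)\,du\\
&\qquad+\int_0^tf'(s-u)\big(\mu(\xi>u)-\mu(\xi<-u)\big)du\\
&\le t^2q_\mu(t)+\int_0^\infty f''(s-v)\,\mu[\xi^{(v\wedge t)}]\,dv .
\end{align*}
The function $v\mapsto f''(s-v)/f'(s)$ is a probability density on $(0,\infty)$ bounded by $1/z$. Also $\mu[\xi^{(v\wedge t)}]\le\sup_{v\wedge t\le w\le t}\gamma(w)$, and this bound is nonincreasing in $v$. Hence the last integral is at most $\Gamma f'(s)$. Now replace $s$ by $s-\Gamma$, and use $f(s-\Gamma)+\Gamma f'(s-\Gamma)\le f(s)$. $\Box$

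\section{The law of large numbers}

Let (E$_-$) denote the condition \eqref{Eplus} for $-X_1$. Define
$$\beta_+=\begin{cases}\bE[X_1]&\text{if (E$_+$) holds},\\+\infty&\text{otherwise},\end{cases}
\qquad
\beta_-=\begin{cases}\bcE[X_1]&\text{if (E$_-$) holds},\\-\infty&\text{otherwise}.\end{cases}$$
Lemma \ref{mean} shows that under \eqref{Eplus} the limit $\bE[X_1]$ exists in $[-\infty,\infty)$, so these definitions make sense. Let $C\{x_n\}$ denote the cluster set of a sequence in $[-\infty,\infty]$. The following is our main result.

\begin{theorem}\label{th1}
\begin{description}
\item[\rm(a)] Quasi-surely, $\displaystyle\beta_-\le\liminf_{n\to\infty}\frac{S_n}n\le\limsup_{n\to\infty}\frac{S_n}n\le\beta_+$.
\item[\rm(b)] Under (CC),
$$\mathbb V\Big(\liminf_{n\to\infty}\frac{S_n}n=\beta_-\ \text{ and }\ \limsup_{n\to\infty}\frac{S_n}n=\beta_+\Big)=1 .$$
If in addition (E$_+$) or (E$_-$) holds, then $\mathbb V\big(C\{S_n/n\}=[\beta_-,\beta_+]\big)=1$.
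\item[\rm(c)] With or without (CC), for real $b$,
$$\lim_{m\to\infty}\sup_N\V\Big(\max_{m\le n\le N}\frac{S_n}n>b\Big)=\begin{cases}0&\text{if }b>\beta_+,\\1&\text{if }b<\beta_+.\end{cases}$$
\end{description}
\end{theorem}

\begin{corollary}\label{cor1}
\begin{description}
\item[\rm(a)] (E$_+$) and (E$_-$) both hold if and only if $C_{\V}(|X_1|)<\infty$.
\item[\rm(b)] Under (CC), $S_n\to-\infty$ q.s.\ if and only if (E$_+$) holds and $\bE[X_1]<0$.
\end{description}
\end{corollary}

\begin{remark}\rm
By Corollary \ref{cor1}(a), Theorem \ref{th1} contains all parts of Theorem 3.1 of Zhang (2021). An example of Ter\'an (2018) shows that (CC) cannot be dropped from Theorem \ref{th1}(b), even for bounded variables. Part (c) is the form of the converse that remains true without it.
\end{remark}

In many cases \eqref{Eplus} is an integral test.

\begin{proposition}\label{tests}
\begin{description}
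\item[\rm(a)] If $\M$ is the convex hull of finitely many laws, then (E$_+$) holds if and only if each of these laws satisfies \eqref{erickson}.
\item[\rm(b)] In general, (E$_+$) follows from
\begin{equation}\label{J}
\int_1^\infty\sup_{\mu\in\M}\frac{\mu(\xi>y)}{1+m_\mu(y)}\,dy<\infty .
\end{equation}
The two are equivalent if there are $C$ and $\alpha<1$ such that $1+m_\mu(y)\le C(y/x)^\alpha(1+m_\mu(x))$ for all $1\le x\le y$ and $\mu\in\M$. In particular, if $\bE[X_1^-]<\infty$, then (E$_+$) is equivalent to $C_{\V}(X_1^+)<\infty$.
\end{description}
\end{proposition}

Every convex weakly compact set of laws occurs as $\M$ for the coordinate sequence on $\R^{\mathbb N}$, and that space satisfies (CC); see Li and Zong (2021) and Proposition 2.1 of Zhang (2021). Our examples are taken on this space.

\begin{example}\rm
Let $\M$ be the convex hull of $\delta_0$ and $\nu$, where $\nu(\xi>y)=\frac12y^{-2/3}$ and $\nu(\xi<-y)=\frac12y^{-1/3}$ for $y\ge1$. Then $\bE[X_1^+]=\bE[X_1^-]=\infty$. Nevertheless (E$_+$) holds by Proposition \ref{tests}(a), and $[\beta_-,\beta_+]=[-\infty,0]$. For a linear expectation, a finite upper limit is impossible when $\ex X_1^+=\infty$.

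Now let $\M$ be the closed convex hull of the laws that put mass $1/(k2^k)$ at $2^k$ and the remaining mass at $0$, for $k\ge1$. The integrals \eqref{erickson} are at most $1$ throughout $\M$. But $C_{\V}(X_1^+)=\infty$, so (E$_+$) fails.
\end{example}

We turn to other normings. A \emph{scale function} is a continuous increasing bijection $A$ of $(0,\infty)$ such that $A(y)/y^r$ is nonincreasing for some $r\in[1,2)$. Its norming sequence is $a_n=A^{-1}(n)$. Consider the two conditions that some finite measure $\lambda$ on $[1,\infty)$ satisfies, for all $x\ge1$ and $\mu\in\M$,
\begin{align}
\mu(\xi>x)&\le\int_{[x,\infty)}\Big(\frac1{A(y)}+\frac{m_\mu(y)}y\Big)\lambda(dy),\tag{E$_A$}\\
\mu(\xi>x)&\le\int_{[x,\infty)}\rho_\mu(y)\,\lambda(dy),\qquad\rho_\mu(y)=\frac1{A(y)}+\frac{d_\mu(y)}y.\tag{T$_A$}
\end{align}
It suffices to check either condition for $x\ge x_0$, since we may add the atom $A(x_0)\delta_{x_0}$ to $\lambda$. For $A(y)=y$, (E$_A$) is \eqref{Eplus}.

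\begin{theorem}\label{th2}
Let $a_n/n$ be positive, nondecreasing and unbounded. Define $A$ by letting $A^{-1}(t)/t$ be the linear interpolation of $a_n/n$, constant on $(0,1]$. If (E$_A$) holds, then $\limsup S_n/a_n\le0$ q.s. If (E$_A$) fails and (CC) holds, then $\mathbb V(\limsup S_n/a_n=\infty)=1$.
\end{theorem}

The linear case of Theorem \ref{th2} is due to Chow and Zhang (1986).

For $1<p<2$ we state the Marcinkiewicz type law with centering $0$. A centering $nb$ is handled by passing to $X_n-b$. Put
$$e_j=2^{j(p-2)}\int_0^{2^j}\sup_{v\ge u}\gamma(v)\,du .$$

\begin{theorem}\label{th3}
Let $1<p<2$ and $A(y)=y^p$.
\begin{description}
\item[\rm(a)] Assume (CC). If $\mathbb V(\limsup S_n/n^{1/p}>0)<1$, then (T$_A$) holds and $\gamma(y)=o(y^{1-p})$, so that $e_j\to0$. If (T$_A$) fails, then $\mathbb V(\limsup S_n/n^{1/p}=\infty)=1$.
\item[\rm(b)] We have $\limsup S_n/n^{1/p}\le0$ q.s.\ if (T$_A$) holds and
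\begin{equation}\label{series}
\sum_j\exp\big\{-\eps\,e_j^{-1/(p-1)}\big\}<\infty\qquad\text{for all }\eps>0 .
\end{equation}
\item[\rm(c)] Condition \eqref{series} holds if $\gamma(y)=o\big((y\log\log y)^{1-p}\big)$. It also holds if $\bE[X_1]\le0$ and $C_{\V}((X_1^-)^p)<\infty$.
\end{description}
\end{theorem}

\begin{remark}\rm
In either case of (c), and under (CC), (T$_A$) is thus necessary and sufficient. Condition (T$_A$) follows from $C_{\V}((X_1^+)^p)<\infty$: take $\lambda(dy)=-y^p\,d\sup_\mu\mu(\xi>y)$. So the quasi-sure bound in Theorem 3.2 of Zhang (2021) is a special case.

The $p$th moment assumed there is not necessary, even for the two-sided bound. Let $\M$ be the convex hull of $\delta_{-1}$, $\delta_1$ and any symmetric integrable law $\nu$. For $X_1-1$ and large $y$ we have $\gamma(y)=0$, and $d_\mu(y)\ge w/2$ if $\nu$ has weight $w$ in $\mu$. Hence (T$_A$) and \eqref{series} hold for $X_1-1$, and by symmetry for $-X_1-1$.
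\end{remark}

Unlike Theorems \ref{th1} and \ref{th2}, Theorem \ref{th3} is not an exact criterion in all cases, and we have not found one. Iterated logarithms are familiar in classical one-sided laws (Klass, 1976). The last result shows that inside the remaining gap no criterion can depend only on $\gamma$ and the right tails.

\begin{proposition}\label{gap}
Let $1<p<2$. There are two sets $\M$ and $\M'$ of laws on $(-\infty,1]$ with the same right tails and the same function $\gamma(y)=O\big((y\log\log y)^{1-p}\big)$, such that
$$\mathbb V\big(\limsup S_n/n^{1/p}>0\big)=1\ \text{ for }\M,\qquad\limsup S_n/n^{1/p}\le0\ \text{ q.s.\ for }\M'.$$
\end{proposition}

\section{Proofs of the law of large numbers}

We first prove an upper bound and a lower bound for a general scale function $A$, and then derive the theorems.

\subsection{The upper bound}

We use the following drift condition.
\begin{description}
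\item[(D$_A$)] For each $\eps>0$ there are $z_k\in(0,2^k]$ such that $\sum_ke^{-\eps2^k/z_k}<\infty$, and $\Gamma(z_k,2^k)\le\eps2^k/A(2^k)$ for all large $k$.
\end{description}

\begin{proposition}\label{upper}
If (T$_A$) and (D$_A$) hold, then for every $\eps>0$,
$$\lim_{m\to\infty}\sup_{Q\in\Q}Q\Big(S_n>\eps a_n\ \text{ or }\ X_n>\eps(a_n+S_n^-)\ \text{ for some }n\ge m\Big)=0 .$$
In particular, $\limsup S_n/a_n\le0$ q.s.
\end{proposition}

\noindent{\bf Proof.} Apply (D$_A$) with $\eps=1/2$. For large $k$ we have $z_k\le2^{k-1}$, so $\gamma(y)\le\Gamma(z_k,2^k)\le y/A(y)$ for $y\in[2^{k-1},2^k]$. We may therefore fix $y_1\ge1$ such that
$$A(y_1)\ge1,\qquad\lambda([y_1,\infty))\le\tfrac12,\qquad\gamma(y)\le y/A(y)\ \text{ for }y\ge y_1.$$
Fix $Q\in\Q$, with conditional laws $\mu_n$. All bounds below are uniform in $Q$. For $y\ge y_1$ let
$$\tau(y)=\min\{n\ge1:|S_n|>y/2\text{ or }n\ge A(y)\}.$$
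This stopping time is nondecreasing in $y$, and $\tau(y)\le2A(y)$.

\emph{Step 1: the time spent at each scale.} Put $K(y,t)=Q\big[\sum_{n\le\tau(t)}\rho_{\mu_n}(y)\big]$. We claim that
\begin{equation}\label{clock}
K(y,t)\le11\max(1,t/y)^r,\qquad y,t\ge y_1 .
\end{equation}
We have $d_\mu(t)\le\gamma(t)-\mu[\xi^{(t)}]$. Optional stopping and Lemma \ref{stop} give
$$Q\Big[\sum_{n\le\tau(t)}d_{\mu_n}(t)\Big]\le2A(t)\gamma(t)+\tfrac32t\le\tfrac72t .$$
Hence $K(y,t)\le K(y,y)\le11/2$ for $y\ge t$. For $y<t$, (T$_A$) gives
$$d_\mu(y)\le d_\mu(t)+\int_y^t\mu(\xi>u)du\le d_\mu(t)+\int_{[y,\infty)}(v\wedge t)\rho_\mu(v)\lambda(dv).$$
Let $K^*=\sup_{v\ge y_1}K(v,t)\big((v\wedge t)/t\big)^r$. This is finite, because $\rho_\mu(v)\le2$ and $\tau(t)$ is bounded. Since $r\ge1$, we have $(v\wedge t)K(v,t)\le K^*y(t/y)^r$ for $v\ge y$. Therefore
$$K(y,t)\le\frac{2A(t)}{A(y)}+\frac{7t}{2y}+\frac{K^*}2\Big(\frac ty\Big)^r\le\frac{11+K^*}2\Big(\frac ty\Big)^r .$$
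So $K^*\le(11+K^*)/2$, which proves \eqref{clock}.

\emph{Step 2: the positive jumps.} Let $2^{k_0}\ge y_1$ and $\tau_k=\tau(2^k)$. For $k>k_0$, call $(\tau_{k-1},\tau_k]$ the $k$th block; it may be empty. Put $V_k=Q\big[\sum_{\tau_{k-1}<n\le\tau_k}q_{\mu_n}(2^k)\big]$. By (T$_A$),
$$q_\mu(t)=t^{-2}\int_0^t2u\,\mu(\xi>u)du\le\frac{y_1^2}{t^2}+\int_{[y_1,\infty)}\min(1,v/t)^2\rho_\mu(v)\lambda(dv).$$
We sum the integrand over the blocks for fixed $v$. The blocks with $2^k\le v$ are disjoint and end by time $\tau(v)$. Together they contribute at most $K(v,v)I\{v>2^{k_0}\}$. By \eqref{clock}, a block with $2^k>v$ contributes at most $11(v/2^k)^{2-r}$. Since also $A(2^k)\le A(1)2^{kr}$, we get
\begin{equation}\label{Vk}
\sum_{k>k_0}V_k\le C2^{-k_0(2-r)}+C\int\min(1,v2^{-k_0})^{2-r}\lambda(dv),
\end{equation}
with $C$ independent of $k_0$ and $Q$. The right side tends to $0$ as $k_0\to\infty$.

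\emph{Step 3: one block.} Fix $\eps\le1/32$ and take $z_k$ from (D$_A$). Let $k$ be large, and put $t=2^k$, $z=z_k$ and $\Gamma=\Gamma(z,t)$. On the $k$th block consider
$$W_n=-\eps t+\sum_{\tau_{k-1}<i\le n}(X_i^{(t)}-\Gamma).$$
By Lemma \ref{convex}, $f(W_n)-t^2\sum_{\tau_{k-1}<i\le n}q_{\mu_i}(t)$ is a supermartingale on the block. We have $f\ge0$, $f(-\eps t)\le t^2e^{-\eps t/z}$ and $f(\eps t)\ge\eps^2t^2/2$. By optional stopping, $W_n$ reaches $\eps t$ in the block with probability at most $2\eps^{-2}(e^{-\eps t/z}+V_k)$.

Moreover, some $X_n$ in the block exceeds $\eps t$ with probability at most $\eps^{-2}V_k$. Outside these two events, $X_n\le X_n^{(t)}$ throughout the block. Since $\Gamma\tau_k\le2\eps t$, we then have
\begin{equation}\label{block}
X_n\le\eps2^k\quad\text{and}\quad S_n-S_{\tau_{k-1}}\le4\eps2^k\qquad\text{for }\tau_{k-1}<n\le\tau_k .
\end{equation}

\emph{Step 4: all blocks.} Let $\eta>0$. By \eqref{Vk} and (D$_A$), choose $k_0$ so that \eqref{block} holds for all $k>k_0$ with probability at least $1-\eta$. Since $\tau_{k_0}$ is bounded and $\M$ is tight, we can choose $k_1>k_0$ with $Q(S_{\tau_{k_0}}>\eps2^{k_1})\le\eta$.

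Work outside these two exceptional events. Every $n>2A(2^{k_1})$ lies in a block with $k>k_1$. Summing \eqref{block} gives $S_n\le9\eps2^k$ and $S_{\tau_{k-1}}\le9\eps2^{k-1}<2^{k-2}$. The definition of $\tau_{k-1}$ then leaves two cases.
\begin{itemize}
\item If $\tau_{k-1}\ge A(2^{k-1})$, then $a_n\ge2^{k-1}$. So $S_n\le18\eps a_n$ and $X_n\le2\eps a_n$.
\item If $S_{\tau_{k-1}}<-2^{k-2}$, then $S_n\le-2^{k-3}$ by \eqref{block}. So $S_n<0$ and $X_n\le8\eps S_n^-$.
\end{itemize}
This proves the limit relation. The quasi-sure statement follows from Lemma \ref{BC1} with $g_n=S_n-\eps a_n$, on letting $\eps\downarrow0$ along a sequence. $\Box$

\subsection{The lower bound}

\begin{proposition}\label{lower}
\begin{description}
\item[\rm(a)] If (T$_A$) fails, then $(Ba_n)$ is reachable for every $B>0$.
\item[\rm(b)] If $A(y)=y^p$ with $1<p<2$ and $\limsup_{y\to\infty}y^{p-1}\gamma(y)>0$, then $(Ba_n)$ is reachable for some $B>0$.
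\end{description}
\end{proposition}

\noindent{\bf Proof.} (a) Let $B$, $m$ and $L$ be given, and put $c=1/100$. Choose $\delta\in(0,1/2)$ with $B(2\delta)^{1/r}\le c/2$. Then choose $y_0\ge1$ with $\delta A(y_0)\ge\max(m,2)$ and $cy_0\ge2L$. Put $\eta=\delta/100$.

\emph{Step 1: separation.} Let $\mathcal L$ be the weakly compact set of measures on $[y_0,\infty]$ of mass at most $1/(4\eta)$. Each $\rho_\mu$ extends continuously to $[y_0,\infty]$, with $\rho_\mu(\infty)=0$. So the map $\lambda\mapsto\int_{[x,\infty]}\rho_\mu\,d\lambda$ is upper semicontinuous on $\mathcal L$. The constraints
$$\int_{[x,\infty]}\rho_\mu\,d\lambda\ge\mu(\xi>x),\qquad x\ge y_0,\ \mu\in\M,$$
thus define closed subsets of $\mathcal L$. Their intersection is empty, because (T$_A$) fails. Hence finitely many of them, indexed by $(x_i,\mu_i)$ with $1\le i\le N$, already have empty intersection. In other words, the point $(\mu_i(\xi>x_i))_{i\le N}$ lies outside the set
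$$\Big\{\mathbf z\in\R^N:\text{ for some }\lambda\in\mathcal L,\ z_i\le\int_{[x_i,\infty]}\rho_{\mu_i}d\lambda\text{ for all }i\Big\}.$$
This set is closed and convex, contains $0$, and is stable under decreasing the coordinates. Strict separation therefore gives a vector of weights $w_i\ge0$. Normalizing them, and testing with $\lambda=\delta_y/(4\eta)$, we obtain
\begin{equation}\label{dual}
\sum_iw_i\mu_i(\xi>x_i)=\frac14,\qquad\sum_{i:\,x_i\le y}w_i\rho_{\mu_i}(y)\le\eta\quad\text{for all }y\ge y_0 .
\end{equation}
By repeating and reordering the pairs, we may assume that $w_i\le1$ and $x_1\le\dots\le x_N$.

\emph{Step 2: a random block.} Take independent variables $I_i$ and $Y_i$, where $I_i$ is Bernoulli with mean $w_i$ and $Y_i$ has law $\mu_i$. Put $Z_i=I_iY_i$, $U_j=\sum_{i\le j}Z_i$ and $N_j=\sum_{i\le j}I_i$. We claim that the event
$$H=\{U_j\ge cy\text{ and }N_j\le\delta A(y)\text{ for some }j\le N\text{ and some }y\ge y_0\}$$
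has probability at least $c$. Suppose that it does not.

Fix $l\le N$ and put $y=x_l$. By \eqref{dual}, $\ex N_l\le\eta A(y)$ and $\sum_{i\le l}w_id_{\mu_i}(y)\le\eta y$. Let $\sigma=\min\{j:|U_j|>y/2\}\wedge(l-1)$, and define $\tilde U$ as in Lemma \ref{stop}. Optional stopping gives $\ex\tilde U\ge-\eta y$. Also
$$\pr(U_\sigma\ge cy)\le\pr(H)+\pr(N_l>\delta A(y))\le0.02 .$$
Lemma \ref{stop} now gives $\ex\tilde U^+\le cy+0.03y=0.04y$. Hence $\ex|\tilde U|=2\ex\tilde U^+-\ex\tilde U\le0.09y$, and
$$\pr(|U_{l-1}|>y/2)\le\pr(|U_\sigma|>y/2)\le0.18.$$
Consequently the event
$$F_l=\big\{|U_{l-1}|\le x_l/2,\ \ N_{l-1}\le\delta A(x_l)/2,\ \ Z_i\le x_i\text{ for all }i<l\big\}$$
has probability at least $1-0.18-0.02-0.25>1/2$. It is independent of $Z_l$. The events $F_l\cap\{Z_l>x_l\}$, $l\le N$, are disjoint and contained in $H$. By \eqref{dual}, their probabilities sum to at least $1/8$. This contradiction proves the claim.

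\emph{Step 3: conclusion.} Fix a value of $(I_i)$ given which $H$ has conditional probability at least $c$, and keep only the $Y_i$ with $I_i=1$. On $H$, the sum of the first $n$ of these is at least $cy$ for some $y\ge y_0$ and some $n\le\delta A(y)$. Then $m+n\le2\delta A(y)\le A((2\delta)^{1/r}y)$. Hence $Ba_{m+n}+L\le cy$, as required.

(b) There are $\kappa\in(0,1]$ and arbitrarily large $y$ such that some $\mu\in\M$ has $\mu[\xi^{(y)}]\ge\kappa y^{1-p}$. Let $U_j$ be a random walk with step law $\mu$. Put $\sigma=\min\{j:|U_j|>y/2\}\wedge\lfloor y^p\rfloor$, and define $\tilde U$ as in Lemma \ref{stop}. Then $\ex\tilde U\ge\kappa y^{1-p}\ex\sigma\ge0$.

If $\pr(|U_\sigma|>y/2)\ge1/2$, then $\ex\tilde U^+\ge\frac12\ex|\tilde U|\ge y/8$. Otherwise $\ex\sigma\ge y^p/4$, and so $\ex\tilde U^+\ge\kappa y/4$. In both cases $\ex\tilde U^+\ge\kappa y/8$, and Lemma \ref{stop} gives $\pr(U_\sigma\ge\kappa y/16)\ge\kappa/24$. For large $y$ we have $a_{m+\sigma}\le2y$ and $L\le\kappa y/32$. So $B=\kappa/64$ has the required property. $\Box$

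\subsection{The Kolmogorov and Feller type laws}

\begin{lemma}\label{mean}
Suppose that $A(y)/y$ is nonincreasing.
\begin{description}
\item[\rm(a)] (E$_A$) and (T$_A$) are equivalent.
\item[\rm(b)] If (E$_A$) holds and $A(y)/y\to0$, then (D$_A$) holds.
\item[\rm(c)] If (E$_+$) holds, then $\bE[X_1]$ exists in $[-\infty,\infty)$. When it is finite, it is the mean of an integrable law in $\M$.
\end{description}
\end{lemma}

\noindent{\bf Proof.} Since $d_\mu\le m_\mu$, (T$_A$) implies (E$_A$). Now assume (E$_A$) and put $\eps_L=\lambda([L,\infty))$. For all $y,t>0$ we have $(y\wedge t)/A(y)\le t/A(t)$ and $(y\wedge t)m_\mu(y)/y\le m_\mu(t)$. Integrating (E$_A$) over $x\in[L,t]$ therefore gives
\begin{equation}\label{star}
\mu[\xi^+\wedge t]\le\mu[\xi^+\wedge L]+\eps_L\Big(\frac t{A(t)}+m_\mu(t)\Big),\qquad t\ge L\ge1 .
\end{equation}
If $L$ is so large that $\eps_L\le1/2$, it follows that
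\begin{equation}\label{star2}
\mu[\xi^{(t)}]\le L+\eps_L\frac t{A(t)}-\frac12m_\mu(t),\qquad t\ge L.
\end{equation}
Thus $m_\mu(t)\le2L+t/A(t)+2d_\mu(t)\le Ct\rho_\mu(t)$ for $t\ge L$, which proves (a).

If $t/A(t)\to\infty$, then \eqref{star2} with $L$ arbitrarily large shows that $\sup_{v\le t}\gamma(v)=o(t/A(t))$. So (D$_A$) holds with $z_k=2^k/k$, and (b) is proved.

For (c), take $A(t)=t$. By \eqref{star2}, $\beta:=\limsup_{t\to\infty}\E[X_1^{(t)}]<\infty$. There is nothing more to prove if $\beta=-\infty$. Otherwise choose $t_j\to\infty$ and $\mu_j\in\M$ with $\mu_j[\xi^{(t_j)}]\to\beta$ and $\mu_j\to\mu\in\M$ weakly. By \eqref{star2}, $1+m_{\mu_j}(t_j)\le C$. Then \eqref{star} gives, for all $L,K\ge1$,
$$\beta\le\mu[\xi^+\wedge L]+C\eps_L-m_\mu(K).$$
Letting $K\to\infty$ shows that $\mu[\xi^-]<\infty$, and then $\mu[\xi^+]<\infty$ by \eqref{star}. Letting $L\to\infty$, we get $\beta\le\mu[\xi]\le\liminf_{t\to\infty}\E[X_1^{(t)}]$. $\Box$

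\medskip
\noindent{\bf Proof of Theorem \ref{th1}.} Take $A(y)=y$. Suppose first that (E$_+$) holds, and let $b>\bE[X_1]$ be real. We check that Proposition \ref{upper} applies to $X_n-b$.

The shift changes $1+m_\mu$ by a factor of at most $1+|b|$. For $x\ge2\max(|b|,1)$,
$$\mu(\xi-b>x)\le\mu(\xi>x/2)\le2\int_{\{2y\ge x\}}\frac{1+m_\mu(2y)}{2y}\lambda(dy).$$
So $X_1-b$ satisfies (E$_+$), and hence (T$_A$). Next,
$$|(\xi-b)^{(y)}-\xi^{(y)}+b|\le2|b|\,I\{|\xi|>y-|b|\}.$$
By tightness, the function $\gamma$ of $X_1-b$ therefore vanishes for large $y$. So (D$_A$) holds with $z_k=2^k/k$.

Proposition \ref{upper} and Lemma \ref{BC1} now give the upper bound in (a) and the first case of (c). Both are trivial when (E$_+$) fails. The lower bound in (a) follows by considering $-X_n$. Proposition \ref{upper} also shows that the bounds in (a) hold almost surely under every $Q\in\Q$.

Next, $(bn)$ is reachable for every real $b<\beta_+$. If (E$_+$) fails, this follows from Lemma \ref{mean}(a) and Proposition \ref{lower}(a). If (E$_+$) holds, it follows from the classical law of large numbers for the law in Lemma \ref{mean}(c). The same applies to $-X_1$. Using rational $b$ in Lemma \ref{BC2}, we get a product measure $Q\in\Q$ under which
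$$\liminf S_n/n=\beta_-\quad\text{and}\quad\limsup S_n/n=\beta_+\qquad\text{a.s.}$$
Proposition \ref{link}(c) gives the first claim of (b). For $b<b'<\beta_+$ and every $m$, we have $Q(\max_{m\le n\le N}S_n/n\ge b')\to1$ as $N\to\infty$. Proposition \ref{link}(b) then gives the second case of (c).

For the cluster set, we may assume by symmetry that (E$_+$) holds. Fix a real $b>\beta_+$. By Proposition \ref{upper}, $Q$-a.s., for every $\eps>0$ we eventually have $X_n-b\le\eps(n+(S_n-nb)^-)$. Take such a path on which the lower and upper limits are $\beta_-$ and $\beta_+$, and let $\beta_-<c<\beta_+$. There are infinitely many $n$ with $S_{n-1}\le c(n-1)$ and $S_n>cn$. Along them $(S_n-nb)^-\le n|c-b|$, so $X_n\le o(n)$ and $S_n/n\to c$. Hence $C\{S_n/n\}=[\beta_-,\beta_+]$ $Q$-a.s., and Proposition \ref{link}(c) applies again. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.} Here $A(y)/y$ is nonincreasing and tends to $0$. Under (E$_A$), apply Lemma \ref{mean}(a),(b) and Proposition \ref{upper}. If (E$_A$) fails, then so does (T$_A$). Apply Proposition \ref{lower}(a) with $B=1,2,\dots$, then Lemma \ref{BC2} and Proposition \ref{link}(c). $\Box$

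\medskip
\noindent{\bf Proof of Proposition \ref{tests}.} (a) The inequality in \eqref{Eplus} is affine in $\mu$, and finitely many measures $\lambda$ can be added together. So it suffices to treat a single law $\mu$. The function $h(y)=y/(1+m_\mu(y))$ is continuous and nondecreasing. If \eqref{erickson} holds, take $\lambda=h\mu$ on $(1,\infty)$. Conversely, \eqref{Eplus} gives
$$\int_{(1,\infty)}(h-h(1))\,d\mu=\int_1^\infty\mu(\xi>x)\,dh(x)\le\int\frac{h-h(1)}h\,d\lambda<\infty .$$

(b) Let $J(y)\le1$ be the integrand in \eqref{J}; it is nonincreasing on $(0,\infty)$. Take $\lambda(dy)=2J(y/2)dy$. For $y\in[x,2x]$ we have $(1+m_\mu(y))J(y/2)\ge\mu(\xi>x)$. Since $\int_x^{2x}2\,dy/y>1$, \eqref{Eplus} follows.

Conversely, \eqref{Eplus} and the growth condition give $J(x)\le Cx^{-\alpha}\int_{[x,\infty)}y^{\alpha-1}\lambda(dy)$. This is integrable over $[1,\infty)$. If $\bE[X_1^-]<\infty$, then $m_\mu$ is uniformly bounded. We may then take $\alpha=0$, and \eqref{J} is equivalent to $C_{\V}(X_1^+)<\infty$. $\Box$

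\medskip
\noindent{\bf Proof of Corollary \ref{cor1}.} (a) If \eqref{choquet} holds, then \eqref{J} holds for $X_1$ and for $-X_1$. Conversely, assume (E$_+$) and (E$_-$). Add the inequalities \eqref{star} for $X_1$ and $-X_1$, with both constants $\eps_L$ at most $1/2$. This gives $\mu[|\xi|\wedge t]\le4L+2$ for all $t$ and $\mu$. So $\bE[|X_1|]<\infty$, and the last claim of Proposition \ref{tests} applies to both tails.

(b) Sufficiency and the necessity of (E$_+$) follow from Theorem \ref{th1}. Suppose that (E$_+$) holds and $\bE[X_1]\ge0$. By Lemma \ref{mean}(c), $\M$ contains an integrable law with nonnegative mean. The corresponding random walk has $\limsup S_n\ge0$ a.s., and Proposition \ref{link}(c) applies. $\Box$

\subsection{The Marcinkiewicz type law}

\noindent{\bf Proof of Theorem \ref{th3}.} Part (a) follows from Proposition \ref{lower}, Lemma \ref{BC2} and Proposition \ref{link}(c).

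(b) By Proposition \ref{upper}, it suffices to verify (D$_A$). Put $G(z)=z^{-1}\int_0^z\sup_{v\ge u}\gamma(v)du$. Then $\Gamma(z,t)\le G(z)$, and $e_j=2^{j(p-1)}G(2^j)\to0$ by \eqref{series}. The case $\gamma\equiv0$ is trivial, so we assume that $G>0$.

Given $\eps>0$, let $j(k)$ be the least $j\ge1$ with $G(2^j)\le\eps2^{k(1-p)}$. Then $j(k)\to\infty$, and $j(k)\le k$ for large $k$. For these $k$ put $z_k=2^{j(k)}$, so that $\Gamma(z_k,2^k)\le\eps2^k/A(2^k)$. If $j(k)=j+1$, minimality gives $2^k>(\eps/G(2^j))^{1/(p-1)}$. That is,
$$\frac{\eps2^k}{z_k}>b_j:=\frac12\eps^{p/(p-1)}e_j^{-1/(p-1)} .$$
Once $b_j\ge1$, the indices $k$ with $j(k)=j+1$ contribute at most $\sum_{i\ge0}e^{-2^ib_j}\le2e^{-b_j}$ to $\sum_ke^{-\eps2^k/z_k}$. So \eqref{series} gives (D$_A$).

(c) In the first case $e_j=o((\log j)^{1-p})$, so the terms of \eqref{series} are eventually at most $j^{-2}$.

In the second case, $\mu[\xi^{(y)}]\le\mu[\xi^{(c)}]+\int_y^c\mu(\xi<-u)du$ for $c>y$. Letting $c\to\infty$ gives $\gamma(y)\le g(y):=\int_y^\infty\V(X_1^->u)du$. The moment assumption says that $\int_0^\infty g(y)y^{p-2}dy<\infty$. By Fubini's theorem $\int_1^\infty G(z)z^{p-2}dz<\infty$. Since $G$ is nonincreasing, $\sum_je_j<\infty$. Finally, the terms of \eqref{series} are $O(e_j)$. $\Box$

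\medskip
\noindent{\bf Proof of Proposition \ref{gap}.} For $k\ge2$ put
$$u_k=2^{k(1/p-1)},\qquad\pi_k=2^{-k-1}\log k,\qquad\ell_k=u_k(1-\pi_k)/\pi_k<16^k,$$
$$\nu_k=(1-\pi_k)\delta_{u_k}+\pi_k\delta_{-\ell_k},\qquad\nu_k'=(1-\pi_k)\delta_{u_k}+\pi_k\delta_{-16^k}.$$
The law $\nu_k$ has mean $0$ and variance $u_k\ell_k\le2\cdot2^{k(2/p-1)}/\log k$. Let $\M$ consist of the countable mixtures of $\delta_0$ and the $\nu_k$. Define $\M'$ in the same way from the $\nu_k'$. Both sets are convex and compact, because $\nu_k,\nu'_k\to\delta_0$.

The means of $\xi^{(y)}$ under $\nu_k$ and $\nu_k'$ agree if $y\le\ell_k$, and both are nonpositive otherwise. So the two sets have the same function $\gamma$, and
$$\gamma(y)\le\sup\{u_k:\ell_k\ge y\}=O\big((y\log\log y)^{1-p}\big).$$

\emph{The set $\M$.} Let $Q$ be the product measure that uses $\delta_0$ for $n\le4$ and $\nu_k$ for $2^k<n\le2^{k+1}$. Let $B_k$ be the event that all steps in the latter range are positive. The $B_k$ are independent and $Q(B_k)\ge e^{-2^{k+1}\pi_k}=1/k$. Let $C_k=\{S_{2^k}\ge-2^{k/p}/2\}$. Since $S_{2^k}$ has mean $0$ and variance $o(2^{2k/p})$, we have $Q(C_k)\to1$.

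The event $C_k$ is independent of $B_k,B_{k+1},\dots$. Decomposing according to the last $B_k$ that occurs, we get
$$Q\Big(\bigcup_{k=m}^N(B_k\cap C_k)\Big)\ge\inf_{k\ge m}Q(C_k)\cdot Q\Big(\bigcup_{k=m}^NB_k\Big).$$
So $B_k\cap C_k$ occurs infinitely often a.s. On this event $S_{2^{k+1}}\ge2^{k/p}/2$. Proposition \ref{link}(c) gives the claim for $\M$.

\emph{The set $\M'$.} Fix $Q\in\Q$ and $\eps>0$, and let $j=2^s$ with $s$ large. Call a step equal to $u_k$ or $-16^k$ \emph{low} if $k<j$, and \emph{high} if $k\ge j$.

Let $M_n$ be the sum of the low steps up to time $n$, with each $-16^k$ replaced by the larger number $-\ell_k$. This is a martingale whose increments have conditional variance at most $3\cdot2^{j(2/p-1)}$. By Kolmogorov's inequality on dyadic blocks, $M_n\le\eps n^{1/p}$ for all $n>4^j$, outside an event of probability $O(\eps^{-2}2^{-j(2/p-1)})$.

Next, form the product over the steps of the following factors: $(1-\pi_k)^{-1}$ for a high step $u_k$, $0$ for a negative high step, and $1$ for any other step. This product is a nonnegative martingale of mean one. So, outside an event of probability $e^{-\sqrt s}$, the sum of $\pi_k$ over the high steps stays at most $\sqrt s$ until the first negative high step.

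Work outside both events, and let $4^j<n\le16^j$. If a negative high step has occurred by time $n$, then $S_n\le n-16^j\le0$. Suppose that none has. The high steps with $u_k\le\eps n^{1/p-1}$ contribute at most $\eps n^{1/p}$ to $S_n$. The other high steps have $2^k\le C_\eps n$, and hence
$$u_k/\pi_k=2^{1+k/p}/\log k\le C'_\eps n^{1/p}/s.$$
They contribute at most $C_\eps'n^{1/p}/\sqrt s$. Thus $S_n\le3\eps n^{1/p}$ for large $s$.

As $s$ varies, the ranges $(4^j,16^j]$ cover all large $n$. The exceptional probabilities are summable in $s$, uniformly in $Q$. Lemma \ref{BC1} completes the proof. $\Box$

\begin{thebibliography}{99}

\bibitem{Chen} Chen, Z. (2016). Strong laws of large numbers for sub-linear expectations. \emph{Sci. China Math.} {\bf 59}, 945--954.

\bibitem{CZ} Chow, Y. S. and Zhang, C.-H. (1986). A note on Feller's strong law of large numbers. \emph{Ann. Probab.} {\bf 14}, 1088--1094.

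\bibitem{Er} Erickson, K. B. (1973). The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} {\bf 185}, 371--381.

\bibitem{Fe} Feller, W. (1946). A limit theorem for random variables with infinite moments. \emph{Amer. J. Math.} {\bf 68}, 257--262.

\bibitem{GZ} Gu, W.-Y. and Zhang, L.-X. (2024). Strong law of large numbers for $m$-dependent and stationary random variables under sub-linear expectations. arXiv:2404.01118.

\bibitem{Ke} Kesten, H. (1970). The limit points of a normalized random walk. \emph{Ann. Math. Statist.} {\bf 41}, 1173--1205.

\bibitem{Kl} Klass, M. J. (1976). Toward a universal law of the iterated logarithm, Part I. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 36}, 165--178.

\bibitem{Ko} Kozlov, I. V. (2026). On the strong law of large numbers under sublinear expectations. arXiv:2607.17662.

\bibitem{LZ} Li, X. and Zong, G. (2021). On the necessary and sufficient conditions for Peng's law of large numbers under sublinear expectations. arXiv:2106.00902.

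\bibitem{Pe} Peng, S. (2019). \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer, Berlin.

\bibitem{Pr} Pruitt, W. E. (1981). The growth of random walks and L\'evy processes. \emph{Ann. Probab.} {\bf 9}, 948--956.

\bibitem{So} Song, Y. (2022). A strong law of large numbers under sublinear expectations. arXiv:2207.04611.

\bibitem{Te} Ter\'an, P. (2018). Sublinear expectations: on large sample behaviours, Monte Carlo method, and coherent upper previsions. In \emph{The Mathematics of the Uncertain}. Springer, Cham.

\bibitem{Z16} Zhang, L.-X. (2016). Rosenthal's inequalities for independent and negatively dependent random variables under sub-linear expectations with applications. \emph{Sci. China Math.} {\bf 59}, 751--768.

\bibitem{Z21} Zhang, L.-X. (2021). The sufficient and necessary conditions of the strong law of large numbers under the sub-linear expectations. arXiv:2104.08471. (We use the numbering of the April 2021 version.)

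\bibitem{Z23} Zhang, L.-X. (2023). The limit points of the strong law of large numbers under the sub-linear expectations. arXiv:2311.11100.

\bibitem{Z26} Zhang, L.-X. (2026). The law of large numbers for non-additive capacities without continuity. arXiv:2610.27717.

\end{thebibliography}

\end{document}
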